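# A short proof of the classification of finite left-simple skew braces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsang and Damele proved that a finite left-simple skew brace is either trivial of prime order or almost trivial on a non-abelian simple group. We give a short proof of the whole theorem, treating simple additive groups and their direct powers together. Beyond textbook group theory, it uses two classical facts about a finite non-abelian simple group: its outer automorphism group is solvable, and it has no fixed-point-free automorphism. Both are already part of the earlier proof, and the second is itself an elementary consequence of the theorem.

## 1. Introduction

A *skew brace* [8] is a set $A$ with two group operations $\cdot$ and $\circ$ such that
$$a\circ(xy)=(a\circ x)\,a^{-1}\,(a\circ y)\qquad(a,x,y\in A).$$
Juxtaposition and inverses refer to the *additive group* $(A,\cdot)$. A *left ideal* is a subgroup of $(A,\cdot)$ invariant under all the maps $\lambda_a\colon x\mapsto a^{-1}(a\circ x)$. We call $A$ *left-simple* if $A\ne1$ and its only left ideals are $1$ and $A$. Every group $G$ gives a *trivial* skew brace $\operatorname{Triv}(G)$, with $a\circ x=ax$, and an *almost trivial* skew brace $\operatorname{aTriv}(G)$, with $a\circ x=xa$.

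**Theorem** (Tsang [14], Damele [5]). *A finite skew brace $A$ is left-simple if and only if exactly one of the following holds:*

1. *$A\cong\operatorname{Triv}(C_p)$ for a prime $p$;*
2. *$A\cong\operatorname{aTriv}(S)$ for a finite non-abelian simple group $S$.*

### The known proof

The only previous proof we know is divided between [14] and [5]. The additive group of a finite left-simple skew brace is a power $T^n$ of a simple group, and the case of abelian $T$ is easy.

For non-abelian $T$ and $n=1$, Tsang [14] uses the Schreier conjecture, Byott's theorem on skew braces with simple multiplicative group [2], and the Li–Xia classification of factorizations of almost simple groups with a solvable factor [10]. She then eliminates the possible factorizations family by family, using tables of group orders and Zsigmondy's theorem.

Damele [5] quotes this result and excludes $n\ge2$. He uses two further consequences of the classification of finite simple groups: $|\operatorname{Out}(T)|$ is smaller than the index of every proper subgroup of $T$ [9], and $|\operatorname{Out}(T)|^3<|T|$ [6]. He also uses Scott's lemma on subdirect products and Burnside's normal complement theorem.

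### What is new

Our contribution is a new proof. It relies on no result of [14] or [5]. Its only non-elementary inputs are the following standard consequences of the classification, valid for every finite non-abelian simple group $T$.

> **(S)** $\operatorname{Out}(T)$ is solvable (the Schreier conjecture) [7, Theorem 1.46].
>
> **(F)** Every automorphism of $T$ fixes a non-identity element of $T$ [7, Theorem 1.48], [13].

Fact (S) is used explicitly in [14]. Fact (F) follows from Byott's theorem, which is used there, and also from the Theorem itself (see Section 4). All the other tools listed above are dispensed with, and no family of simple groups is examined.

The simplification comes from one observation. The group $H=\{\lambda_a:a\in A\}$ has order dividing $|A|$, so a count of fixed points shows that it has no non-trivial solvable normal subgroup when $A$ is left-simple. With (S), this replaces the entire analysis of factorizations in [14]. It also sharpens the divisibility $|H|\mid|\operatorname{Out}(T)|^n\,n!$ used in [5] to $|H|\mid n!$, after which an elementary lemma finishes the proof.

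## 2. A lemma on direct powers

All groups below are finite. We use two textbook facts [12, §3.3]. A non-trivial characteristically simple group is a direct product $T_1\times\dots\times T_n$ of isomorphic simple groups. If the $T_i$ are non-abelian, they are its minimal normal subgroups, so every automorphism permutes them.

**Lemma.** *Let $N=T_1\times\dots\times T_n$, where $n\ge1$ and the $T_i$ are isomorphic non-abelian simple groups. Let $M\le N$ be invariant under a group of automorphisms of $N$ that permutes the $T_i$ transitively. If $|N:M|$ divides $n!$, then $M=N$.*

*Proof.* The exponent of a prime $p$ in $n!$ is $\sum_{j\ge1}\lfloor n/p^j\rfloor<n/(p-1)$. Hence
$$p^n\nmid|N:M|\ \text{ for every prime }p,\qquad p^n\nmid|N:M|^2\ \text{ for every odd prime }p.\tag{1}$$

Let $\pi_i\colon N\to T_i$ be the projection. An automorphism preserving $M$ and taking $T_i$ to $T_j$ takes $\pi_i(M)$ to $\pi_j(M)$, so $d=|T_i:\pi_i(M)|$ does not depend on $i$. Since $M\le\prod_i\pi_i(M)$, the number $d^n$ divides $|N:M|$. By (1), $d=1$.

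Consider the normal subgroups
$$X_i=M\cap(T_1\cdots T_i),\qquad Y_i=M\cap(T_i\cdots T_n)$$
of $M$, and put $X_0=Y_{n+1}=1$. The images $\pi_i(X_i)$ and $\pi_i(Y_i)$ are normal in $\pi_i(M)=T_i$, so each is $1$ or $T_i$. They are isomorphic to $X_i/X_{i-1}$ and $Y_i/Y_{i+1}$ respectively. Thus $|M|=\prod_i|\pi_i(X_i)|=\prod_i|\pi_i(Y_i)|$, and
$$|N:M|^2=\prod_{i=1}^n|T_i:\pi_i(X_i)|\,|T_i:\pi_i(Y_i)|.$$

A non-abelian simple group is not a $2$-group, so some odd prime $p$ divides $|T_1|$. By (1), there is an $i$ for which the $i$-th term of this product is prime to $p$. For this $i$ we have $\pi_i(X_i)=\pi_i(Y_i)=T_i$. Therefore the subgroup
$$[X_i,Y_i]\le X_i\cap Y_i=M\cap T_i$$
projects onto $[T_i,T_i]=T_i$. So $T_i\le M$, and transitivity gives $M=N$. ∎

## 3. Proof of the Theorem

Let $A$ be a finite skew brace and put $N=(A,\cdot)$. The two operations have the same identity element. Write $\iota_a(x)=axa^{-1}$ and $\rho_a=\iota_a\lambda_a$, so that
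$$a\circ x=a\,\lambda_a(x)=\rho_a(x)\,a.\tag{2}$$
The brace identity says that the bijections $\lambda_a$ and $\rho_a$ are automorphisms of $N$. Expanding $(a\circ b)\circ x=a\circ(b\circ x)$ by (2) gives $\lambda_{a\circ b}=\lambda_a\lambda_b$ and $\rho_{a\circ b}=\rho_a\rho_b$. Thus $\lambda$ and $\rho$ are homomorphisms $(A,\circ)\to\operatorname{Aut}(N)$.

Put $H=\operatorname{Im}\lambda$. Then $|H|$ divides $|N|$, and the left ideals are the $H$-invariant subgroups of $N$.

The left ideals of $\operatorname{Triv}(G)$ are all the subgroups of $G$, and those of $\operatorname{aTriv}(G)$ are the normal subgroups. So the skew braces in the Theorem are left-simple. The two families are disjoint, since only the first has abelian additive groups.

Conversely, let $A$ be left-simple. If $H=1$, then $A=\operatorname{Triv}(N)$ and $N$ has no non-trivial proper subgroup, so $A\cong\operatorname{Triv}(C_p)$. Assume from now on that $H\ne1$.

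**Step 1. $H$ has no non-trivial solvable normal subgroup.**

Otherwise $H$ has a normal $p$-subgroup $P\neq1$ for some prime $p$, and $p$ divides $|N|$ because $|H|$ does. The subgroup $C$ of elements of $N$ fixed by $P$ satisfies $|C|\equiv|N|\equiv0\pmod p$, so $C\ne1$. It is $H$-invariant because $P\trianglelefteq H$. Hence $C=N$, which is absurd since $1\ne P\le\operatorname{Aut}(N)$.

**Step 2. Reduction to two cases.**

Characteristic subgroups of $N$ are left ideals, so $N=T_1\times\dots\times T_n$ with the $T_i$ isomorphic and simple. They are non-abelian, for otherwise $N$, and hence $H$, would be a $p$-group, contrary to Step 1. In particular $Z(N)=1$. The group $H$ permutes the $T_i$ transitively, because the product of the factors in one orbit is a left ideal.

The subgroup $\{x\in N:\iota_x\in H\}$ is a left ideal, since $\iota_{h(x)}=h\iota_xh^{-1}$ for $h\in H$. It is therefore $N$ or $1$. That is,
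$$\operatorname{Inn}(N)\le H\qquad\text{or}\qquad H\cap\operatorname{Inn}(N)=1.$$

**Step 3. If $\operatorname{Inn}(N)\le H$, then $N$ is simple and $A=\operatorname{aTriv}(N)$.**

Since $|H|\le|A|=|\operatorname{Inn}(N)|$, we have $H=\operatorname{Inn}(N)$, and $\lambda$ is an isomorphism onto $H$. Normal subgroups of $N$ are now left ideals, so $H\cong N$ is non-abelian simple.

As $\rho_a=\iota_a\lambda_a\in H$, the rule $\lambda_a\mapsto\rho_a$ defines an endomorphism of $H$. It fixes $\lambda_a$ only when $\iota_a=1$, that is, when $a=1$. By (F) it is not an automorphism, so it is trivial because $H$ is finite and simple. Thus every $\rho_a$ is the identity, and (2) gives $a\circ x=xa$.

**Step 4. The case $H\cap\operatorname{Inn}(N)=1$ does not occur.**

In this case, the kernel of the action of $H$ on $\{T_1,\dots,T_n\}$ lies in $\prod_i\operatorname{Aut}(T_i)$ and meets $\prod_i\operatorname{Inn}(T_i)$ trivially, so it embeds in $\prod_i\operatorname{Out}(T_i)$. It is solvable by (S), hence trivial by Step 1. Therefore $|H|$ divides $n!$.

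Let $M=\ker\lambda$. By (2), $m\circ x=mx$ for all $m\in M$ and $x\in A$. So $M$ is also a subgroup of $N$, and its index is $|H|$. Let $a\in A$ and $m\in M$. As $M$ is normal in $(A,\circ)$, there is an $m'\in M$ with $a\circ m=m'\circ a=m'a$, and so $\rho_a(m)=m'$. Thus $M$ is invariant under $\operatorname{Im}\rho$. This group is transitive on the $T_i$, because $\rho_a=\iota_a\lambda_a$ permutes them as $\lambda_a$ does.

The Lemma gives $M=N$, contradicting $H\ne1$. This proves the Theorem. ∎

## 4. Remarks

### The Theorem implies (F)

Our proof depends on the classification of finite simple groups through (S) and (F). The following elementary argument shows that any proof of the Theorem also proves (F), for which no classification-free proof is known to us. We make no such claim for (S).

Suppose that an automorphism $\varphi$ of a non-abelian simple group $T$ fixes only $1$. Then $\delta(g)=\varphi(g)g^{-1}$ is injective, hence a bijection of $T$. Define a second group operation on $T$ by $\delta(g)\circ\delta(h)=\delta(gh)$. Since $\delta(gh)=\delta(g)\,g\,\delta(h)\,g^{-1}$, we have
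$$\delta(g)\circ x=\delta(g)\,\iota_g(x)\qquad(g,x\in T).$$
So $(T,\cdot,\circ)$ is a skew brace with $\lambda_{\delta(g)}=\iota_g$ and $\rho_{\delta(g)}=\iota_{\varphi(g)}$. Its left ideals are the normal subgroups of $T$, so it is left-simple. Neither $\lambda$ nor $\rho$ is trivial, so it is neither trivial nor almost trivial. This contradicts the Theorem.

Since $(T,\circ)\cong T$, the same example would contradict Byott's theorem [2], which says that a finite skew brace with non-abelian simple multiplicative group is trivial or almost trivial.

### Sources of the ideas

The argument of Step 1, and its combination with (S), are familiar from the treatment of regular normal subgroups in the O'Nan–Scott theorem; see [11]. It is especially short here because $|H|$ divides $|N|$.

The reductions in Step 2 are Tsang's [14], who notes that the left ideal $\{x:\iota_x\in H\}$ is implicit in [1]. The link with fixed-point-free maps, used in Step 3 and in the construction above, goes back to Carnahan–Childs [4] and Byott–Childs [3].

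The idea of applying Legendre's formula to the projections of a $\rho$-invariant subgroup is Damele's [5]. His subgroup is defined differently, but equals $\ker\lambda$ in the situation of Step 4. The commutator step in the Lemma is a standard device for subdirect products.

## References

1. A. Ballester-Bolinches, R. Esteban-Romero, P. Jiménez-Seral and V. Pérez-Calabuig, *Soluble skew left braces and soluble solutions of the Yang–Baxter equation*, Adv. Math. **455** (2024), 109880.
2. N. P. Byott, *Hopf–Galois structures on field extensions with simple Galois groups*, Bull. London Math. Soc. **36** (2004), 23–29.
3. N. P. Byott and L. N. Childs, *Fixed-point free pairs of homomorphisms and nonabelian Hopf–Galois structures*, New York J. Math. **18** (2012), 707–731.
4. S. Carnahan and L. Childs, *Counting Hopf Galois structures on non-abelian Galois field extensions*, J. Algebra **218** (1999), 81–92.
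5. M. Damele, *Classification of finite left-simple skew braces*, preprint (2026), arXiv:2609.35542.
6. J. B. Fawcett, *The base size of a primitive diagonal group*, J. Algebra **375** (2013), 302–321.
7. D. Gorenstein, *Finite Simple Groups: An Introduction to Their Classification*, Plenum Press, New York, 1982.
8. L. Guarnieri and L. Vendramin, *Skew braces and the Yang–Baxter equation*, Math. Comp. **86** (2017), 2519–2534.
9. D. F. Holt and G. Tracey, *Minimal sized generating sets of permutation groups*, J. Algebra **703** (2026), 128–139.
10. C. H. Li and B. Xia, *Factorizations of almost simple groups with a solvable factor, and Cayley graphs of solvable groups*, Mem. Amer. Math. Soc. **279** (2022), no. 1375.
11. M. W. Liebeck, C. E. Praeger and J. Saxl, *On the O'Nan–Scott theorem for finite primitive permutation groups*, J. Austral. Math. Soc. Ser. A **44** (1988), 389–396.
12. D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer, New York, 1996.
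13. P. Rowley, *Finite groups admitting a fixed-point-free automorphism group*, J. Algebra **174** (1995), 724–727.
14. C. Tsang, *Skew braces with no proper left ideals*, J. Non-Assoc. Struct. **1** (2026), no. 1, Paper No. 5; arXiv:2602.09320.
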